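\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Lp}{L^p_\omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
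\newcommand{\tn}[1]{\interleave #1\interleave}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the Schauder estimates\\ for higher-order parabolic SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wang and Du on existence, uniqueness
and Schauder estimates for $2m$-order parabolic SPDEs with random coefficients
in H\"older spaces of $L^p(\Omega)$-valued functions. Time and the sample
point are absorbed into a Banach space of predictable processes. The equation
then behaves like an elliptic equation in the space variable, whose symbol is
inverted by solving a scalar linear SDE. One dyadic estimate yields both the
regularity and the solvability, and no theorem on PDEs or SPDEs is invoked.
Coercivity is required only of the principal symbol, which is a weaker
hypothesis than the original one.
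\end{abstract}

\section{Introduction}

We work on a complete filtered probability space
$(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\mathbb P)$ carrying independent
standard $(\mathcal F_t)$-Wiener processes $w^1,w^2,\dots$, and study the
Cauchy problem
\begin{equation}\label{eq:main}
\mathrm du=(Lu+f)\dd t+\sum_{k=1}^\infty(\Lambda^ku+g^k)\dd w^k_t,
\qquad u(\cdot,0)=0,
\end{equation}
in $\cQ_T=\R^n\times(0,T]$, where $m\ge1$ and
\[
L=(-1)^{m+1}\sum_{|\alpha|,|\beta|\le m}A_{\alpha\beta}D^{\alpha+\beta},
\qquad
\Lambda^k=\sum_{|\alpha|\le m}B^k_\alpha D^\alpha .
\]
The coefficients and free terms are predictable random fields with no
regularity in time. The Zakai equation ($m=1$) and linearised stochastic
Cahn--Hilliard equations ($m=2$) have this form.

In Sobolev spaces, the $L^2$-theory of \eqref{eq:main} is due to Krylov and
Rozovskii \cite{KR}, and the $L^p$-theory for $m=1$ to Krylov \cite{Kry}.
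Portal and Veraar \cite{PV} obtained maximal regularity results that apply to
higher-order equations under restrictions on the leading noise coefficients.
Brze\'zniak and Veraar \cite{BV} showed that the parabolicity condition needed
for finite $p$-th moments can depend on $p$. A general $p$-dependent condition
in the variational framework was given by Gnann, Hoogendijk and Veraar
\cite{GHV}.

In H\"older spaces of $L^p(\Omega)$-valued functions, the case $m=1$ was
treated in part by Mikulevicius \cite{Mik} and in general by Du and Liu
\cite{DL}. Second-order systems are considered in \cite{DLZ}, and the Dirichlet
problem in \cite{Du}. Wang and Du \cite{WD} proved the Schauder theorem for all
$m$, under the condition that
\begin{equation}\label{eq:WD}
2\sum_{|\alpha|=|\beta|=m}A_{\alpha\beta}\zeta_\alpha\zeta_\beta
-c_p\sum_{k=1}^\infty\Big|\sum_{|\alpha|=m}B^k_\alpha\zeta_\alpha\Big|^2
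\ge\lambda\sum_{|\alpha|=m}\zeta_\alpha^2
\end{equation}
for all real arrays $(\zeta_\alpha)$. Here $\lambda>0$, $p\ge2$, and
\begin{equation}\label{eq:cp}
c_p=1+(p-2)(\re\ii^m)^2=
\begin{cases}1,&m\text{ odd},\\ p-1,&m\text{ even}.\end{cases}
\end{equation}
Their proof starts from the variational theory and mixed-norm energy estimates,
and derives local boundedness. It then compares the solution with solutions of
Dirichlet problems on shrinking cylinders, following the scheme of
X.-J.~Wang \cite{Wang}. The global estimate is reached by localisation,
interpolation and iteration in time, and existence requires a further
approximation in weighted Sobolev spaces.

The aim of this paper is to prove the same theorem without these steps. Put
\[
a(\xi)=\sum_{|\alpha|=|\beta|=m}A_{\alpha\beta}\xi^{\alpha+\beta}\in\R,
\qquad
b(\xi)=\sum_{|\alpha|=m}B_\alpha\xi^\alpha\in l^2 .
\]
We shall only assume that
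\begin{equation}\label{eq:symbol}
2a(\xi)-c_p|b(\xi)|^2\ge\lambda|\xi|^{2m},\qquad\xi\in\R^n .
\end{equation}
Taking $\zeta_\alpha=\xi^\alpha$ shows that \eqref{eq:WD} implies
\eqref{eq:symbol} with $n^{1-m}\lambda$ in place of $\lambda$, because
$\sum_i\xi_i^{2m}\ge n^{1-m}|\xi|^{2m}$. The meaning of \eqref{eq:symbol} is
visible on a single Fourier mode.

\begin{example}\label{ex}
Suppose that $f=g=0$, that there is one Wiener process and no lower-order
term, and that the coefficients are constants. Then $U(t)e^{\ii x\cdot\xi}$
satisfies the differential equation in \eqref{eq:main} if
$\mathrm dU=-a(\xi)U\dd t+\ii^mb(\xi)U\dd w_t$. For $U(0)=1$ the explicit
solution gives
\[
\E|U(t)|^p=\exp\Big\{-\frac p2\big(2a(\xi)-c_p|b(\xi)|^2\big)t\Big\}.
\]
Thus \eqref{eq:symbol} says that the $p$-th moment of each mode decays at a
rate of order $|\xi|^{2m}$. Explicit Fourier modes of this kind underlie the
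counterexamples in \cite{BV,WD}.
\end{example}

Our approach is to deduce the theorem directly from this decay. A Duhamel
formula is inconvenient here: the random propagator from time $s$ to time $t$
is not $\mathcal F_s$-measurable, so the stochastic convolution is
anticipating. Instead we regard $u$ as a function of $x$ alone, with values in
a Banach space of processes. The solution operator $S(\xi)$ of the
inhomogeneous SDE for one mode then plays the role of the inverse of an
elliptic symbol. The resolvent identity turns a bound on $S(\xi)$ into bounds
on all its derivatives, and hence on its dyadic kernels. We estimate each
dyadic block of $u$ at a point $x$ with the coefficients frozen at that same
point. The error involves only the $C^{2m}$-norm of $u$, and an exponential
weight in time absorbs it.

The analytic devices are known, and we prove what we need of them.
Operator-valued multipliers on H\"older spaces with values in an arbitrary
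Banach space were studied by Amann \cite{Am}; see also \cite{ABB}. Freezing the
coefficients at the point where a mollification is evaluated goes back to
Trudinger \cite{Tr}, and a Littlewood--Paley version appears in Hao, Wu and
Zhang \cite{HWZ}. Zhao \cite{Zh} used Littlewood--Paley theory for
$L^p(\Omega)$-valued second-order equations with random coefficients and no
stochastic integral. Lemma~\ref{lem:sde} is a scalar form of the It\^o
computation in \cite{WD,GHV}. Our contribution is to use $S(\xi)$, acting on
predictable processes, as the multiplier, and so to reduce the whole theorem to
that scalar computation.

Section~\ref{sec:main} states the theorem and rewrites the equation.
Section~\ref{sec:mode} treats one Fourier mode and the dyadic kernels,
Section~\ref{sec:model} treats the equation with frozen coefficients, and
Section~\ref{sec:global} completes the proof.

\section{Notation and the main theorem}\label{sec:main}

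Fix $T>0$, $\delta\in(0,1)$ and $p\in[2,\infty)$. We write $\Lp$ for
$L^p(\Omega)$ or $L^p(\Omega;l^2)$. For a Banach space $E$, let $C^k(E)$ be the
space of functions $v:\R^n\to E$ with bounded continuous strong derivatives up
to order $k$, and set
\[
|v|_k=\max_{|\gamma|\le k}\sup_x\|D^\gamma v(x)\|_E,
\qquad
|v|_{k+\delta}=|v|_k+\max_{|\gamma|=k}\sup_{x\ne y}
\frac{\|D^\gamma v(x)-D^\gamma v(y)\|_E}{|x-y|^\delta}.
\]
Finiteness of the second norm defines $C^{k+\delta}(E)$. For a random field $u$
on $\cQ_T$ we take $E=\Lp$ and put
\begin{align*}
\tn{u}_{k+\delta;\cQ_T}&=\sup_t|u(\cdot,t)|_{k+\delta},\\
\tn{u}_{(k+\delta,\delta/2m);\cQ_T}&=\sup_t|u(\cdot,t)|_k
+\max_{|\gamma|=k}\sup_{(x,t)\ne(y,s)}
\frac{\|D^\gamma u(x,t)-D^\gamma u(y,s)\|_{\Lp}}{(|x-y|+|t-s|^{1/2m})^\delta}.
\end{align*}
The predictable fields for which these norms are finite form the spaces
$C_x^{k+\delta}(\cQ_T;\Lp)$ and $C_{x,t}^{k+\delta,\delta/2m}(\cQ_T;\Lp)$ of
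\cite{WD}. The notion of solution is that of \cite{DL,WD}.

\begin{definition}
A \emph{quasi-classical solution} of \eqref{eq:main} is a predictable field $u$
with the following properties. For every $t$, the map
$u(\cdot,t):\R^n\to\Lp$ has strong derivatives up to order $2m$. For every $x$,
the process $u(x,\cdot)$ is stochastically continuous, starts from $0$, and
satisfies the integrated form of \eqref{eq:main} almost surely on every
subinterval of $[0,T]$.
\end{definition}

\begin{assumption}\label{ass}
There are constants $\lambda,K>0$ for which the following hold.
\begin{itemize}
\item[1)] Inequality \eqref{eq:symbol} holds at every $(x,t,\omega)$.
\item[2)] The fields $A_{\alpha\beta}$ and $B_\alpha=(B_\alpha^k)_k$ are
predictable, with values in $\R$ and in real $l^2$ respectively. For all
$(t,\omega)$ we have $|A_{\alpha\beta}(\cdot,t,\omega)|_\delta\le K$ and
$|B_\alpha(\cdot,t,\omega)|_{m+\delta}\le K$.
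\item[3)] $f\in C_x^\delta(\cQ_T;\Lp)$ is real-valued, and
$g=(g^k)_k\in C_x^{m+\delta}(\cQ_T;\Lp)$ takes values in real $l^2$.
\end{itemize}
\end{assumption}

\begin{theorem}\label{thm}
Let Assumption~\ref{ass} hold. Then \eqref{eq:main} has a quasi-classical
solution $u\in C_{x,t}^{2m+\delta,\delta/2m}(\cQ_T;\Lp)$. It is unique up to
modification in $C_x^{2m+\delta}(\cQ_T;\Lp)$, and
\begin{equation}\label{eq:est}
\tn{u}_{(2m+\delta,\delta/2m);\cQ_T}\le
Ce^{CT}\big(\tn{f}_{\delta;\cQ_T}+\tn{g}_{m+\delta;\cQ_T}\big),
\end{equation}
where $C=C(n,m,\lambda,p,\delta,K)$.
\end{theorem}

\begin{remark}
With \eqref{eq:WD} in place of \eqref{eq:symbol}, this is the main theorem of
\cite{WD}. The present statement covers more operators. Indeed, \eqref{eq:WD}
forces $a(\xi)$ to be a sum of squares of polynomials. For $n=m=3$ there are
positive definite forms of degree six that are not sums of squares \cite{Rez},
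and these satisfy \eqref{eq:symbol} with $b=0$.
\end{remark}

We now rewrite the problem. Let $\kappa\ge1$ be a parameter, to be chosen in
Section~\ref{sec:global}. Throughout, $C$ and $c$ denote positive constants
depending only on $n,m,\lambda,p,\delta,K$; in particular they do not depend on
$\kappa$ or $T$. Let $\X$ be the space of complex predictable processes on
$(0,T]$ with
\[
\|U\|=\sup_{0<t\le T}e^{-\kappa t}\|U(t)\|_{\Lp}<\infty,
\]
modifications being identified. It is complete, since an absolutely convergent
series converges almost surely for each $t$ and its sum, set to $0$ where it
diverges, is predictable. Define $\X(l^2)$ in the same way. On
$\Y=\X\times\X(l^2)$ we use the equivalent norms
\[
\|(F,G)\|_{(j)}=2^{-2mj}\|F\|+2^{-mj}\|G\|,\qquad j=0,1,2,\dots
\]
For $H=(F,G)\in\Y$ let
\[
\cI H(t)=\int_0^tF\dd s+\sum_k\int_0^tG^k\dd w^k_s .
\]
By the Burkholder--Davis--Gundy and Minkowski inequalities, for
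$0\le s<t\le T$,
\begin{equation}\label{eq:bdg}
\Big\|\sup_{s\le r\le t}|\cI H(r)-\cI H(s)|\Big\|_{\Lp}
\le Ce^{\kappa T}\big((t-s)\|F\|+(t-s)^{1/2}\|G\|\big).
\end{equation}
In particular $\cI$ is a bounded operator from $\Y$ to $\X$.

A field in $C_x^{k+\delta}(\cQ_T;\Lp)$ defines an element of $C^{k+\delta}(\X)$
or $C^{k+\delta}(\X(l^2))$, because its difference quotients converge in $\Lp$
uniformly in $t$. Put
\[
\DD=C^\delta(\X)\times C^{m+\delta}(\X(l^2)),\qquad
|(F,G)|_\DD=|F|_\delta+|G|_{m+\delta}.
\]
Then $h=(f,g)\in\DD$ and
$|h|_\DD\le2(\tn{f}_{\delta;\cQ_T}+\tn{g}_{m+\delta;\cQ_T})$. Write
$\cA v=(Lv,\Lambda v)$. Multiplication by a predictable process bounded by $K$
has norm at most $K$ on $\X$, so the Leibniz rule gives
\begin{equation}\label{eq:Abdd}
|\cA v|_\DD\le C|v|_{2m+\delta},\qquad v\in C^{2m+\delta}(\X).
\end{equation}
A quasi-classical solution in $C_x^{2m+\delta}(\cQ_T;\Lp)$ satisfies
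\begin{equation}\label{eq:abs}
u=\cI(\cA u+h),
\end{equation}
an identity in $\X$ for each $x\in\R^n$. We work with \eqref{eq:abs} and return
to random fields at the end. All integrals over $\R^n$ below are Bochner
integrals of continuous functions, so they commute with bounded operators such
as $\cI$.

\section{Auxiliary estimates for one Fourier mode}\label{sec:mode}

In this section and the next we fix $z\in\R^n$. Let $\cA_z$ be obtained from
$\cA$ by keeping only the terms of order $2m$ in $L$ and of order $m$ in
$\Lambda$, and evaluating their coefficients at $z$. Thus
$\cA_z=\sum_\eta M_\eta D^\eta$, a finite sum with $M_\eta\in\cL(\X,\Y)$. Its
symbol $\sigma(\xi)=\sum_\eta(\ii\xi)^\eta M_\eta$ is given by
\[
\sigma(\xi)U=\big(-a(\xi)U,\ \ii^mb(\xi)U\big),
\]
with $a$ and $b$ evaluated at $z$. No constant will depend on $z$.

\begin{lemma}\label{lem:sde}
For $\xi\in\R^n$ and $H=(F,G)\in\Y$, the equation $U=\cI(\sigma(\xi)U+H)$ has a
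unique solution $U=S(\xi)H$ in $\X$. With $\mu=\kappa+|\xi|^{2m}$,
\begin{equation}\label{eq:sde}
\|S(\xi)H\|\le C\big(\mu^{-1}\|F\|+\mu^{-1/2}\|G\|\big).
\end{equation}
\end{lemma}

\begin{proof}
The equation is the scalar SDE
\[
\mathrm dU=(-aU+F)\dd t+\sum_k(\ii^mb^kU+G^k)\dd w^k_t,\qquad U(0)=0.
\]
It is linear, $a$ and $b$ are bounded and predictable, and
$\int_0^T(|F|+|G|^2)\dd t<\infty$ almost surely. By It\^o's existence and
uniqueness theorem it has exactly one continuous adapted solution, of which any
solution in $\X$ is a modification. It remains to prove \eqref{eq:sde}. Set
\[
V=e^{-\kappa t}U,\qquad
\Sigma=\ii^mbV+e^{-\kappa t}G,\qquad
W=e^{-\kappa t}\big(\mu^{-1}|F|+\mu^{-1/2}|G|\big).
\]
By It\^o's formula, the drift of $|V|^p$ is $\frac p2|V|^{p-2}J$, where
\[
J=-2(a+\kappa)|V|^2+2e^{-\kappa t}\re(\overline VF)+|\Sigma|^2
+(p-2)\frac{|\re(\overline V\Sigma)|^2}{|V|^2}
\]
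and the last quotient is read as $0$ when $V=0$. Since $b$ is real,
\[
|\Sigma|\le|b||V|+\mu^{1/2}W,\qquad
\frac{|\re(\overline V\Sigma)|}{|V|}\le|\re\ii^m|\,|b||V|+\mu^{1/2}W .
\]
Using $|b|\le C\mu^{1/2}$, \eqref{eq:cp} and \eqref{eq:symbol}, we get
\[
J\le-\big(2\kappa+2a-c_p|b|^2\big)|V|^2+C\mu\big(|V|W+W^2\big)
\le\mu\big(-c|V|^2+CW^2\big).
\]
By Young's inequality the drift of $|V|^p$ is therefore at most
$\mu(-c|V|^p+CW^p)$, with new constants. Hence $e^{c\mu t}|V(t)|^p$ is bounded
by $C\mu\int_0^te^{c\mu s}W^p\dd s$ plus a local martingale starting at $0$.
Stopping, taking expectations and applying Fatou's lemma gives
\[
\E|V(t)|^p\le C\mu\int_0^te^{-c\mu(t-s)}\,\E W(s)^p\dd s\le C\sup_s\E W(s)^p ,
\]
which proves \eqref{eq:sde}.
\end{proof}

The operators $S(\xi)\in\cL(\Y,\X)$ satisfy three identities:
\begin{gather}
\big(1-\cI\sigma(\xi)\big)S(\xi)=\cI,\qquad
S(\xi)\big(1-\sigma(\xi)\cI\big)=\cI,\label{eq:inv}\\
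S(\xi)-S(\xi')=S(\xi)\big(\sigma(\xi)-\sigma(\xi')\big)S(\xi').\label{eq:res}
\end{gather}
The first is the definition of $S$. The other two follow from uniqueness in
Lemma~\ref{lem:sde}. Indeed, $U=\cI H$ solves the equation of that lemma with
free term $H-\sigma(\xi)\cI H$, and $U=S(\xi)H-S(\xi')H$ solves it with free
term $(\sigma(\xi)-\sigma(\xi'))S(\xi')H$.

Choose $\chi_0\in C_0^\infty(\R^n)$ equal to $1$ for $|\xi|\le1$ and to $0$ for
$|\xi|\ge2$. For $j\ge1$ put $\chi_j(\xi)=\chi_0(2^{-j}\xi)-\chi_0(2^{1-j}\xi)$.
For $j\ge0$ define
\[
\psi_j(y)=\frac1{(2\pi)^n}\int e^{\ii y\cdot\xi}\chi_j(\xi)\dd\xi,\qquad
\Gamma_j(y)=\frac1{(2\pi)^n}\int e^{\ii y\cdot\xi}\chi_j(\xi)S(\xi)\dd\xi,
\]
and $\theta_j=(1+4^{-mj}\kappa)^{-1/2}\le1$. The partial sums
$\sum_{j\le l}\psi_j=2^{ln}\psi_0(2^l\cdot)$ form an approximate identity. So
$\sum_j\psi_j*v(x)=v(x)$ for every bounded continuous function $v$ with values
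in a Banach space.

\begin{lemma}\label{lem:kernel}
Each $\Gamma_j$ is a Schwartz function with values in $\cL(\Y,\X)$. For
$|\gamma|\le2m+1$,
\begin{equation}\label{eq:kernel}
\|D^\gamma\Gamma_j(y)H\|\le
C\theta_j\,2^{j(n+|\gamma|)}(1+2^j|y|)^{-n-m-2}\,\|H\|_{(j)} .
\end{equation}
If $j\ge1$, all moments of $D^\gamma\Gamma_j$ vanish.
\end{lemma}

\begin{proof}
The function $\sigma$ is a polynomial, and $S$ is bounded by \eqref{eq:sde}. So
\eqref{eq:res} shows that $S$ is continuous in operator norm, and then that it
is differentiable with $D_iS=S(D_i\sigma)S$. By induction $S$ is smooth, and
$D^\nu S$ is a finite sum of products
\[
S(D^{\nu_1}\sigma)S\cdots(D^{\nu_l}\sigma)S,\qquad\nu_1+\dots+\nu_l=\nu .
\]
In particular $\chi_jS$ is smooth with compact support, and $\Gamma_j$ is a
Schwartz function.

On the support of $\chi_j$ we have $|\xi|\le2^{j+1}$ and
$\mu\ge4^{-m}(\kappa+4^{mj})$, so that $\mu^{-1/2}\le C\theta_j2^{-mj}$. Let
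$|\nu|\le n+m+2$. By \eqref{eq:sde} and the homogeneity of $a$ and $b$, on this
support
\[
\|S(\xi)H\|\le C\theta_j\|H\|_{(j)},\qquad
\|D^\nu\sigma(\xi)U\|_{(j)}\le C2^{-j|\nu|}\|U\| .
\]
Multiplying these bounds gives
$\|D^\nu S(\xi)H\|\le C\theta_j2^{-j|\nu|}\|H\|_{(j)}$. Also
$|D^\nu\chi_j|\le C2^{-j|\nu|}$, and the support of $\chi_j$ has measure at most
$C2^{jn}$. Integration by parts now yields
\[
\|y^\nu D^\gamma\Gamma_j(y)H\|\le\int\|D^\nu(\xi^\gamma\chi_jS)H\|\dd\xi
\le C\theta_j2^{j(n+|\gamma|-|\nu|)}\|H\|_{(j)} .
\]
The cases $\nu=0$ and $|\nu|=n+m+2$ give \eqref{eq:kernel}. For $j\ge1$ the
moments vanish because the Fourier transform $(\ii\xi)^\gamma\chi_jS$ is zero
near the origin.
\end{proof}

\section{Pointwise estimates for the model equation}\label{sec:model}

The model equation is
\begin{equation}\label{eq:model}
u=\cI(\cA_zu+H).
\end{equation}
To estimate a dyadic block at $x$, we need H\"older regularity of $H$ only at
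the point $x$. For $H=(F,G)\in C^0(\X)\times C^m(\X(l^2))$ put
\[
\langle H\rangle_x=|F|_0+|G|_m+\sup_{y\ne x}
\frac{\|F(y)-F(x)\|+\max_{|\nu|=m}\|D^\nu G(y)-D^\nu G(x)\|}{|y-x|^\delta}.
\]
Clearly $\langle H\rangle_x\le|H|_\DD$.

\begin{lemma}\label{lem:point}
For $j\ge0$, $|\gamma|\le2m+1$ and $x\in\R^n$,
\begin{align}
\|(D^\gamma\Gamma_j*H)(x)\|
&\le C\theta_j\,2^{j(|\gamma|-2m-\delta)}\langle H\rangle_x,\label{eq:point1}\\
\|(D^\gamma\psi_j*H)(x)\|_{(j)}
&\le C\,2^{j(|\gamma|-2m-\delta)}\langle H\rangle_x.\label{eq:point2}
\end{align}
\end{lemma}

\begin{proof}
For $j\ge1$, let $P$ be the pair formed by the constant $F(x)$ and the Taylor
polynomial of $G$ of degree $m$ at $x$. By Taylor's formula,
\begin{align*}
\|(H-P)(x-y)\|_{(j)}
&\le C\big(2^{-2mj}|y|^\delta+2^{-mj}|y|^{m+\delta}\big)\langle H\rangle_x\\
&\le C2^{-j(2m+\delta)}(1+2^j|y|)^{m+1}\langle H\rangle_x .
\end{align*}
For $j=0$ the final bound holds with $P=0$. In both cases
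$D^\gamma\Gamma_j*P=0$. We may therefore replace $H$ by $H-P$, and integration
against \eqref{eq:kernel} gives \eqref{eq:point1}. The same argument proves
\eqref{eq:point2}, since $D^\gamma\psi_j$ has vanishing moments for $j\ge1$ and,
by scaling, $|D^\gamma\psi_j(y)|\le C2^{j(n+|\gamma|)}(1+2^j|y|)^{-n-m-2}$.
\end{proof}

\begin{proposition}\label{prop:model}
\begin{itemize}
\item[(i)] If $u\in C^{2m}(\X)$ solves \eqref{eq:model} with $H\in C^0(\Y)$,
then $\psi_j*u=\Gamma_j*H$ for all $j\ge0$.
\item[(ii)] If $H\in\DD$, then \eqref{eq:model} has a solution in $C^{2m}(\X)$.
\end{itemize}
\end{proposition}

\begin{proof}
Multiply the identities \eqref{eq:inv} by $\chi_j$ and take inverse Fourier
transforms:
\begin{equation}\label{eq:fund}
\Gamma_j-\sum_\eta\cI M_\eta D^\eta\Gamma_j=\psi_j\cI,\qquad
\Gamma_j-\sum_\eta(D^\eta\Gamma_j)M_\eta\cI=\psi_j\cI .
\end{equation}

(i) Let $Z=\cA_zu+H\in C^0(\Y)$, so that $u=\cI Z$. Integration by parts and
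the second identity in \eqref{eq:fund} give
\[
\Gamma_j*H=\Gamma_j*Z-\sum_\eta D^\eta\Gamma_j*(M_\eta\cI Z)
=\psi_j*\cI Z=\psi_j*u .
\]

(ii) Let $v_j=\Gamma_j*H$. The first identity in \eqref{eq:fund} gives
$v_j=\cI(\cA_zv_j+\psi_j*H)$. By \eqref{eq:point1},
$|v_j|_{2m}\le C2^{-j\delta}|H|_\DD$, so $u=\sum_jv_j$ converges in
$C^{2m}(\X)$. Summing the equations for the $v_j$ at each $x$ gives
\eqref{eq:model}.
\end{proof}

\section{Global H\"older estimates and existence of solutions}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm}]
We use twice the inequality
\begin{equation}\label{eq:sum}
\sum_{j\ge0}2^{-j\delta}\min\{1,2^jr\}\le Cr^\delta,\qquad r>0,
\end{equation}
which follows by splitting the sum where $2^jr=1$.

\smallskip
\textbf{Step 1.} The estimate in space.

We claim that, for a suitable $\kappa=\kappa(n,m,\lambda,p,\delta,K)$, every
solution $u\in C^{2m}(\X)$ of \eqref{eq:abs} with $h\in\DD$ satisfies
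\begin{equation}\label{eq:apriori}
|u|_{2m+\delta}\le C|h|_\DD .
\end{equation}
Put $N=|h|_\DD+|u|_{2m}$ and fix $x\in\R^n$. Then $u$ solves the model equation
\eqref{eq:model} with $z=x$ and
\[
H=(F,G)=h+(\cA-\cA_x)u .
\]
We have $|F|_0+|G|_m\le CN$. By the Leibniz rule, each of $F$ and $D^\nu G$
with $|\nu|=m$ is a sum of terms of three kinds:
\[
f\ \text{ or }\ D^\nu g;\qquad
q\,D^\gamma u\ \text{ with }|\gamma|<2m;\qquad
(q-q(x))D^\gamma u\ \text{ with }|\gamma|=2m .
\]
Here $q$ is a constant multiple of some $A_{\alpha\beta}$, or of a derivative of
some $B_\alpha$ of order at most $m$. Thus $|q(\cdot,t,\omega)|_\delta\le C$.
Terms of the first two kinds have $C^\delta$-norm at most $CN$. Terms of the
third kind vanish at $x$, and their norm at $y$ is at most $CN|y-x|^\delta$.
Hence
\[
\langle H\rangle_x\le CN .
\]

Let $u_j=\psi_j*u$. With $z=x$ still fixed, Proposition~\ref{prop:model}(i)
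gives $u_j=\Gamma_j*H$ on all of $\R^n$. Differentiate this identity, evaluate
it at $x$, and apply \eqref{eq:point1}. Since $x$ was arbitrary and $u_j$ does
not depend on the freezing point,
\begin{equation}\label{eq:block}
|u_j|_l\le C\theta_j\,2^{j(l-2m-\delta)}N,\qquad 0\le l\le2m+1 .
\end{equation}
In particular $\sum_ju_j$ converges to $u$ in $C^{2m}(\X)$. Since
$\theta_j\le(4^{-mj}\kappa)^{-\delta/4m}=\kappa^{-\delta/4m}2^{j\delta/2}$, we
obtain
\[
|u|_{2m}\le CN\sum_j\theta_j2^{-j\delta}\le C\kappa^{-\delta/4m}N .
\]
Now fix $\kappa\ge1$ so that the last factor $C\kappa^{-\delta/4m}$ is at most
$\frac12$. Then $N\le2|h|_\DD$. For $|\gamma|=2m$, the bounds \eqref{eq:block}
with $l=2m$ and $l=2m+1$ give
\[
\|D^\gamma u_j(x)-D^\gamma u_j(y)\|
\le C|h|_\DD\,2^{-j\delta}\min\{1,2^j|x-y|\}.
\]
Summing with \eqref{eq:sum} proves \eqref{eq:apriori}. Applied to the
difference of two solutions, \eqref{eq:apriori} also proves uniqueness.

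\smallskip
\textbf{Step 2.} The estimate in time.

Let $u$ be as in Step 1 and $Z=\cA u+h$. By \eqref{eq:Abdd} and
\eqref{eq:apriori}, $|Z|_\DD\le C|h|_\DD$. Let $|\gamma|=2m$ and
$r=|t-s|^{1/2m}$. Since $D^\gamma u_j=\cI(D^\gamma\psi_j*Z)$, the estimates
\eqref{eq:bdg} and \eqref{eq:point2} yield
\[
\|D^\gamma u_j(x,t)-D^\gamma u_j(x,s)\|_{\Lp}
\le Ce^{\kappa T}|h|_\DD\,2^{-j\delta}\big((2^jr)^{2m}+(2^jr)^m\big).
\]
By \eqref{eq:block}, the left side is also at most
$Ce^{\kappa T}|h|_\DD2^{-j\delta}$. So it is at most
$Ce^{\kappa T}|h|_\DD2^{-j\delta}\min\{1,2^jr\}$, and \eqref{eq:sum} gives
\[
\|D^\gamma u(x,t)-D^\gamma u(x,s)\|_{\Lp}
\le Ce^{\kappa T}|h|_\DD\,|t-s|^{\delta/2m}.
\]
This bound, \eqref{eq:apriori} and the inequality
$\|U(t)\|_{\Lp}\le e^{\kappa T}\|U\|$ together prove \eqref{eq:est}.

\smallskip
\textbf{Step 3.} Existence.

We use the method of continuity. Let $\cA_0$ be the operator $\cA_z$ with
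$z=0$, and let $\cB_s=s\cA+(1-s)\cA_0$ for $0\le s\le1$. The left side of
\eqref{eq:symbol} is concave in the coefficients. Hence every $\cB_s$ satisfies
Assumption~\ref{ass} with the same $\lambda$ and $K$, and Step 1 applies to it
with the same $\kappa$ and $C$.

Call $s$ \emph{good} if $u=\cI(\cB_su+h)$ has a solution in $C^{2m+\delta}(\X)$
for every $h\in\DD$. By Proposition~\ref{prop:model}(ii) and Step 1, $s=0$ is
good. If $s_0$ is good, its solution operator $R:\DD\to C^{2m+\delta}(\X)$ is
linear and has norm at most $C$. By \eqref{eq:Abdd} for $\cA$ and $\cA_0$, the
map
\[
v\longmapsto R\big(h+(s-s_0)(\cA-\cA_0)v\big)
\]
is a contraction of $C^{2m+\delta}(\X)$ whenever $|s-s_0|\le c$. Its fixed
point solves the equation for $\cB_s$, so $s$ is good. In finitely many steps
we reach $s=1$. Thus \eqref{eq:abs} has a solution $u$, and $u$ is real because
$\overline u$ is also a solution.

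It remains to represent $u=\cI Z$, where $Z=\cA u+h\in\DD$, by a predictable
field. At each of the countably many dyadic points $y$, choose a continuous
adapted version $u(y,\cdot)$ of $\cI Z(y)$. For $x\in\R^n$ let
$x^l=2^{-l}\lfloor2^lx\rfloor$, componentwise. By \eqref{eq:bdg} and the
H\"older continuity of $Z$,
\[
\sum_l\Big\|\sup_{t\le T}|\cI Z(x^l)(t)-\cI Z(x)(t)|\Big\|_{\Lp}<\infty .
\]
Define $u(x,t,\omega)=\lim_lu(x^l,t,\omega)$ where the limit exists, and $0$
elsewhere. This field is jointly measurable and predictable. For each $x$ it is
indistinguishable from the continuous process $\cI Z(x)$. It is therefore a
quasi-classical solution, and it satisfies \eqref{eq:est} by Steps 1 and 2.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} H.~Amann, Operator-valued Fourier multipliers, vector-valued Besov
spaces, and applications, \emph{Math. Nachr.} 186 (1997), 5--56.

\bibitem{ABB} W.~Arendt, C.~Batty, S.~Bu, Fourier multipliers for H\"older
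continuous functions and maximal regularity, \emph{Studia Math.} 160 (2004),
23--51.

\bibitem{BV} Z.~Brze\'zniak, M.~Veraar, Is the stochastic parabolicity
condition dependent on $p$ and $q$?, \emph{Electron. J. Probab.} 17 (2012),
no.~56.

\bibitem{Du} K.~Du, Schauder estimates and classical solutions of the Dirichlet
problem for stochastic parabolic equations, arXiv:2604.17973 (2026).

\bibitem{DL} K.~Du, J.~Liu, On the Cauchy problem for stochastic parabolic
equations in H\"older spaces, \emph{Trans. Amer. Math. Soc.} 371 (2019),
2643--2664.

\bibitem{DLZ} K.~Du, J.~Liu, F.~Zhang, Stochastic H\"older continuity of random
fields governed by a system of stochastic PDEs, \emph{Ann. Inst. Henri
Poincar\'e Probab. Stat.} 56 (2020), 1230--1250.

\bibitem{GHV} M.~V.~Gnann, J.~Hoogendijk, M.~C.~Veraar, Higher order moments for
SPDE with monotone nonlinearities, arXiv:2203.15307 (2022).

\bibitem{HWZ} Z.~Hao, M.~Wu, X.~Zhang, Schauder's estimate for nonlocal kinetic
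equations and its applications, arXiv:1903.09967 (2019).

\bibitem{Kry} N.~V.~Krylov, An analytic approach to SPDEs, in \emph{Stochastic
Partial Differential Equations: Six Perspectives}, Math. Surveys Monogr. 64,
Amer. Math. Soc., 1999, 185--242.

\bibitem{KR} N.~V.~Krylov, B.~L.~Rozovskii, Stochastic evolution equations,
\emph{J. Soviet Math.} 16 (1981), 1233--1277.

\bibitem{Mik} R.~Mikulevicius, On the Cauchy problem for parabolic SPDEs in
H\"older classes, \emph{Ann. Probab.} 28 (2000), 74--103.

\bibitem{PV} P.~Portal, M.~Veraar, Stochastic maximal regularity for rough
time-dependent problems, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 7
(2019), 541--597.

\bibitem{Rez} B.~Reznick, Some concrete aspects of Hilbert's 17th problem,
\emph{Contemp. Math.} 253 (2000), 251--272.

\bibitem{Tr} N.~S.~Trudinger, A new approach to the Schauder estimates for
linear elliptic equations, \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.}
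14 (1986), 52--59.

\bibitem{Wang} X.-J.~Wang, Schauder estimates for elliptic and parabolic
equations, \emph{Chinese Ann. Math. Ser. B} 27 (2006), 637--642.

\bibitem{WD} Y.~Wang, K.~Du, Schauder-type estimates for higher-order parabolic
SPDEs, arXiv:1905.08995 (2019).

\bibitem{Zh} G.~Zhao, SDEs with random and irregular coefficients,
arXiv:2003.04436 (2020).

\end{thebibliography}
\end{document}
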